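# Near-optimal bisector moments and $n^{2-\varepsilon}$ distinct perpendicular bisectors

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $P\subset\mathbb R^2$ have $n$ points, at most $M$ of them on any line or circle, where $2\le M\le n$. For a line $\ell$, let $m_P(\ell)$ be the number of ordered pairs of distinct points of $P$ with perpendicular bisector $\ell$. Put
$$\mathcal E_p(P)=\sum_\ell m_P(\ell)^p .$$
Thus $\mathcal E_p\ge n(n-1)$ for $p\ge1$, and $\mathcal E_2$ is the bisector energy.

**Previous results.** Lund, Sheffer and de Zeeuw [LSZ] proved
$$\mathcal E_2\ll_\varepsilon M^{2/5}n^{12/5+\varepsilon}+Mn^2 \tag{1}$$
and conjectured $\mathcal E_2\ll Mn^2$. Lund and Petridis [LP] proved $\mathcal E_2\ll n^{5/2}\log^{1/2}n+Mn^2$. These are the best bounds I know of. Even for bounded $M$, they give only $\mathcal E_p\ll_\varepsilon n^{2+2(p-1)/5+\varepsilon}$ for $1<p\le2$.

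Lund, Sheffer and de Zeeuw also conjectured that $P$ determines $\gg_\gamma n^2$ distinct bisectors whenever $M\le(1-\gamma)n$; see [Lu, Conjecture 1]. They obtained $n^{8/5-\varepsilon}$ for bounded $M$. For $M\le n/2$, Lund [Lu] obtained $n^{52/35-\varepsilon}$, and [LP] obtained $n^{3/2}$ up to a logarithmic factor.

**New results.** The main theorem is a tail bound with the optimal power of $n$.

**Theorem 1.** *There is an absolute constant $0<\eta<1$ such that, for all $\varepsilon>0$ and $k\ge1$,*
$$\sum_{\ell:\ m_P(\ell)\ge k}m_P(\ell)\ \ll_\varepsilon\ n^{2+\varepsilon}\Big(\frac1k+\frac Mn\Big)^{\eta}.$$

**Corollary 2 (energy).** *For $1<p\le1+\eta$ we have $\mathcal E_p\ll_\varepsilon M^{p-1}n^{2+\varepsilon}$. If $M\le n^{1-\gamma}$ with $\gamma>0$, then:*

* *$\mathcal E_p\ll_\varepsilon n^{2+\varepsilon}$ for $1<p\le1+\gamma\eta$;*
* *after deleting $O_\gamma(n^{2-\gamma\eta/2})$ pairs, the quadratic bisector energy of the remaining pairs is at most $n^{2+\gamma}$.*

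Both applications of (1) in [LSZ] improve from the exponent $8/5$ to essentially $2$.

**Corollary 3 (distinct bisectors).** *$P$ determines $\gg_\varepsilon n^{1-\varepsilon}(n-M)$ distinct bisectors.*

This proves the distinct bisectors conjecture up to a factor $n^\varepsilon$. It is sharp up to that factor for all $3\le M<n$, as a regular $M$-gon with $n-M$ generic points shows.

**Corollary 4 (few distances).** *Fix $0<\kappa\le\eta/4$. If $P$ determines $O(n/\sqrt{\log n})$ distances and $M\le n^\kappa$, then $\gg_\kappa n^{2-4\kappa/\eta}$ lines each contain $\gg\sqrt{\log n}$ points of $P$.*

The exponent in [LSZ] is $8/5-12\kappa/5-\varepsilon$, so this is stronger for small $\kappa$.

For the full quadratic energy I obtain only the following smaller improvement of (1).

**Theorem 5.** $\mathcal E_2\ll M^{2/5}n^{12/5}\log^{2/5}n+Mn^2$.

I do not lower the exponent $12/5$ for the untruncated $\mathcal E_2$, and I do not compute $\eta$.

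**Method and credit.** The proof of Theorem 1 adapts the framework of OpenAI's weak pinned distance theorem [OA]. From there come the use of an extremal configuration, the coordinates $x_1\pm ix_2$, the random partitions at all places of a number field, and the derivation of a variance estimate from the product formula. No theorem of [OA] is assumed.

Three further ingredients handle bisectors and give a polynomial saving:

* a weight that penalizes concyclic subsets;
* a determinant estimate, in the style of Bombieri and Pila [BP], for pairs that are close in both coordinates;
* a contradiction obtained from rigidity and Zhang's theorem on small points.

## 2. Tools

For $x=(x_1,x_2)$ put $z_x=x_1+ix_2$ and $w_x=x_1-ix_2$. Both maps are injective on $\mathbb R^2$. The letter $\xi$ denotes either $z$ or $w$. The direction of the line $xy$ is encoded by
$$\alpha(x,y)=\frac{z_x-z_y}{w_x-w_y}.$$
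The reflection $R=R_{ab}$ exchanging $a$ and $b$ satisfies
$$z_{Rx}=z_b-\alpha(a,b)(w_x-w_a). \tag{2}$$

At each place $v$ of a number field $K$, we use the absolute value extending a standard one on $\mathbb Q$. **Every sum $\sum_v$ carries the weights $[K_v:\mathbb Q_v]/[K:\mathbb Q]$.** The archimedean weights total $1$. The product formula reads $\sum_v\log|\beta|_v=0$ for $\beta\ne0$. The height is $\operatorname{ht}\beta=\sum_v\log^+|\beta|_v$.

We use five published results.

* **(T1)** [Ma] For integers $2\le s<N$, any $N$ points of $\mathbb R^3$ can be partitioned into classes with sizes in $[s,2s)$ so that each plane meets, without containing, $O((N/s)^{2/3})$ classes.
* **(T2)** [PZ, Lemma 2.5] An irreducible real algebraic curve other than a line or circle has finitely many isometric symmetries.
* **(T3)** [La] The rigidity matrix of a generic planar realization of $K_{4,4}$ has rank $13$. Indeed, $K_{3,3}$ with two added vertices of degree two satisfies Laman's criterion.
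* **(T4)** [Zh] If an irreducible $V\subset\mathbb G_m^N$ over $\overline{\mathbb Q}$ is not a torsion translate of a subtorus, then for some $c>0$ its algebraic points whose coordinate heights sum to less than $c$ are not Zariski dense.
* **(T5)** [GK] If $N_t$ ordered pairs of $P$ have distance $t>0$, then $\sum_tN_t^2\ll n^3\log n$.

**Lemma 6.** *Let $r=n/M$. There is a symmetric weight $\psi\ge1$ on pairs of distinct points of $P$ such that, writing $\psi(U)=\sum_{x\ne y\in U}\psi(x,y)$,*
$$\psi(P)\ll n^2\log n,\qquad \psi(T)\gg|T|^2\min(|T|,r)^{1/3}$$
*for every collinear or concyclic $T\subset P$ with $|T|\ge2$.*

*Proof.* Lift $P$ to the paraboloid, where lines and circles become plane sections. For each power of two $m\in[2,r]$, apply (T1) with $s=\lfloor n/m\rfloor\ge M$. Let $\psi(x,y)$ be $1$ plus the sum of those $m$ for which $x,y$ share a class. Each $m$ contributes $O(n^2)$ to $\psi(P)$.

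A line or circle contains at most one whole class, so $T$ meets $O(m^{2/3})$ classes. Take the largest power of two $m\le\min(|T|,r)$. If $m$ exceeds a suitable constant, Cauchy–Schwarz gives $\gg|T|^2m^{-2/3}$ pairs of distinct points of $T$ sharing a class, each of weight at least $m$. Otherwise use $\psi\ge1$. ∎

Let $P_\ell$ be the set of endpoints of the pairs with bisector $\ell$, so $|P_\ell|=m_P(\ell)$.

**Lemma 7.** *Let $\Gamma$ be the real zero set of an irreducible real polynomial $f$ of degree at most $D$. If $\Gamma$ is infinite and is not a line or circle, then $\sum_\ell|P_\ell\cap\Gamma|^2\ll_Dn^2$.*

*Proof.* It suffices to count triples $(a,b,d)\in P^3$ with $a\ne b$ and $a,R_{ab}d\in\Gamma$. Here
$$R_{ab}d=d-\frac{|d-b|^2-|d-a|^2}{|a-b|^2}(a-b).$$
Call $(b,d)$ exceptional if $R_{ab}d\in\Gamma$ for every $a\in\Gamma\setminus\{b\}$. A nonexceptional pair admits $O_D(1)$ choices of $a$, by Bézout's theorem applied to $f(a)$ and the numerator of $f(R_{ab}d)$.

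For fixed $b$, every exceptional $d$ lies on all the curves $R_{ab}\Gamma$ with $a\in\Gamma\setminus\{b\}$. By (T2) these curves are not all equal, so there are at most $D^2$ such $d$. Exceptional pairs therefore contribute at most $D^2n^2$ triples. ∎

Call a polynomial in several planar points *admissible* if it is nonzero and invariant under translating all the points simultaneously. Complex coefficients are allowed.

**Lemma 8.** *There is an admissible polynomial $f_0$ with the following property. If $a_1,\dots,a_4,b_1,\dots,b_4\in\mathbb R^2$ are algebraic points at which $f_0\ne0$, and $\alpha_{ij}=\alpha(a_i,b_j)$, then*
$$1+\mathcal S\ll\sum_{i,j}\operatorname{ht}\frac{\alpha_{ij}}{\alpha_{11}},\qquad\text{where }\ \mathcal S=\sum_\xi\operatorname{ht}\frac{\xi_{a_1}-\xi_{b_1}}{\xi_{a_1}-\xi_{b_2}}.$$

*Proof.* Let $\Sigma$ be the sum over $i,j$. Consider the linear system in $16$ unknowns
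$$Z_{a_i}-Z_{b_j}=(\alpha_{ij}/\alpha_{11})(W_{a_i}-W_{b_j}).$$
Substituting $\alpha_{11}Z=X+iY$ and $W=X-iY$ turns it into the condition that $(X,Y)_{a_i}-(X,Y)_{b_j}$ be parallel to $a_i-b_j$. After a right-angle rotation, this is the rigidity system of $K_{4,4}$. By (T3), it has rank $13$ off the zero set of an admissible polynomial.

When the rank is $13$, the solution with $Z_{a_1}=W_{a_1}=0$ is unique up to scaling. One such solution is $((z-z_{a_1})/\alpha_{11},\,w-w_{a_1})$. Cramer's rule expresses both ratios in $\mathcal S$ as quotients of minors of the system. Hence $\mathcal S\ll1+\Sigma$.

Next treat the $16$ coordinates $z,w$ as independent variables. Let $V\subset\mathbb G_m^{15}$ be the closure of the image of $(\alpha_{ij}/\alpha_{11})_{(i,j)\ne(1,1)}$. This map is invariant under separate affine changes of $z$ and $w$, so $\dim V\le12$. By unique factorization, no nontrivial Laurent monomial in these ratios is constant. Thus $V$ is not a translate of a subtorus.

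By (T4), $\Sigma\gg1$ off the zero set of another admissible polynomial. Let $f_0$ be the product of these two polynomials and all the $|a_i-b_j|^2$. ∎

## 3. An extremal configuration

Sections 3–7 prove Theorem 1. Denote the given set by $P_0$, put $r=|P_0|/M$, and take its weight $\psi$ from Lemma 6. By transfer for real closed fields, we may assume that $P_0$ has real algebraic coordinates. Indeed, distinctness, collinearity, concyclicity and equality of bisectors are first-order conditions over $\mathbb Q$.

Put $\zeta=6\eta$. For $U\subset P_0$ with $|U|\ge2$ and real $0<k\le r$, define
$$F_k(U)=\sum_\ell(m_U(\ell)-k)_+,\qquad \Psi(U)=\frac{\psi(U)}{|U|^2}\ge\frac12,\qquad \Lambda(U,k)=\frac{k^\eta F_k(U)}{|U|^{2+\varepsilon}\Psi(U)^\zeta}.$$

**Claim.** *There is $\eta\in(0,1/100)$ such that $\Lambda\ll_\varepsilon1$ for every $\varepsilon>0$.*

The Claim implies Theorem 1, because the sum there is at most $2F_{\min(k,r)/2}(P_0)$ and $\Psi(P_0)\ll\log|P_0|$.

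Suppose the Claim is false. Decreasing $\varepsilon$ increases $\Lambda$. So there is a sequence of instances with $\eta\to0$, $0<\varepsilon\le\eta$ and $\max\Lambda\ge2e^{1/\varepsilon}$.

In each instance let $(P,k)$ maximize $\Lambda$. From now on write $n=|P|$, $m=m_P$ and $F=F_k(P)$. Since $0<F\le n^2$,
$$k^\varepsilon\to\infty,\qquad k<n,\qquad F\ge k^{-\eta}n^2,\qquad \Psi(P)\le k^{1/6}. \tag{3}$$
All $o(\cdot)$ terms refer to this sequence and are uniform over points and subsets of $P$.

Let $Q=\{\ell:m(\ell)>k\}$, and let $G$ be the symmetric graph of ordered pairs whose bisector lies in $Q$. We use the following notation.

* $(a,b)$ is a uniformly random element of $G$, with law $\pi$ and bisector $\ell$.
* $\rho$ is the law of $a$, and also of $b$.
* $\pi_\ell$ and $\nu_\ell$ are the laws of $(a,b)$ and of $a$, given $\ell$. Thus $\nu_\ell$ is uniform on $P_\ell$, and $\mathbb E\nu_\ell=\rho$.
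* $\omega=\psi/\psi(P)$ is a law on pairs of distinct points, with marginal $\omega_1$.
* $u(U)=|U|/n$, and $\delta=2\zeta+2\eta=o(1)$.

**Lemma 9.** *Let $x\in P$ and $U\subset V\subset P$.*

*(a) $(1-o(1))/n\le\rho(x)\le k^\eta/n$ and $\omega_1(x)\le2\rho(x)/\zeta$. Every vertex has at least $k^{-\eta}n/2$ neighbours.*

*(b) For $0<\lambda\le1$,*
$$\mathbb E(\pi_\ell(U^2)-\lambda)_+\le\lambda^{-\eta}u(U)^{2-2\zeta+\varepsilon}\omega(U^2)^\zeta.$$

*(c) $\pi(U^2)\le\rho(U)^2+o(1)\rho(U)(1-\rho(U))$. In particular, $\rho(U)(1-\rho(U))\le2\pi(U\times U^c)$.*

*(d) $\pi(U\times V)\ll u(U)^{1-\delta}u(V)$.*

*(e) A nonzero polynomial of degree at most $D$ vanishes at $O_D(k^{-1/14}n)$ points of $P$.*

*Proof.* Maximality gives
$$F_{\lambda k}(U)\le\lambda^{-\eta}u(U)^{2-2\zeta+\varepsilon}\omega(U^2)^\zeta F. \tag{4}$$
Part (b) follows, since $|G|\ge F$ and $m(\ell)>k$ on $Q$.

Also $F+(1-\lambda)k|Q|\le F_{\lambda k}(P)\le\lambda^{-\eta}F$. Letting $\lambda\uparrow1$ gives $|G|=F+k|Q|\le(1+\eta)F$.

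Deleting $x$ lowers $F$ by at most $2|G|\rho(x)$. Hence (4) gives
$$2(1+\eta)\rho(x)\ge1-(1-1/n)^{2-2\zeta}(1-2\omega_1(x))^\zeta .$$
The right side is at least $(2-o(1))/n$, and also at least $2\zeta\omega_1(x)$. The degree of $x$ is $|G|\rho(x)\le n$, so (3) completes (a).

Taking $\lambda=\eta u(U)^2$ in (b) gives
$$\pi(U^2)\le(1+o(1))u(U)^{2-\delta}. \tag{5}$$
By (a), $\pi(U^2)-\rho(U)^2\le o(1)\rho(U)$. The left side is unchanged on replacing $U$ by its complement, which proves (c).

For (d), cover $V$ by $O(|V|/|U|)$ sets $V_i$ of size at most $|U|$, and apply (5) to each $U\cup V_i$.

For (e), it suffices to treat the zero set $\Gamma$ of an irreducible real polynomial. A finite $\Gamma$ has $O_D(1)$ points. If $\Gamma$ is a line or circle containing $\sigma n\ge2$ points, then Lemma 6, (3) and $k\le\min(n,r)$ give $\sigma^2(\sigma k)^{1/3}\ll k^{1/6}$. Thus $\sigma\ll k^{-1/14}$. In the remaining case, Lemma 7 gives
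$$\rho(\Gamma)^2\le\mathbb E\nu_\ell(\Gamma)^2\ll_D\frac{n^2}{k|G|}\le k^{\eta-1},$$
and (a) finishes the proof. ∎

For fixed $N$, sample a complete bipartite pattern in $G$ as follows. Choose $a_1\sim\rho$. Choose independent uniform neighbours $\mathbf b=(b_1,\dots,b_N)$ of $a_1$. Then choose $a_2,\dots,a_N$ independently from the conditional law of $a_1$ given $\mathbf b$.

Every $(a_i,b_j)$ has law $\pi$. The joint law is invariant under permuting the $a_i$, and under permuting the $b_j$.

**Lemma 10.** *For a fixed admissible polynomial $f$ in these $2N$ points, $\Pr[f=0\mid b_1=x]=o(1)$ uniformly in $x$.*

*Proof.* Constants here may depend on $N$ and $f$. Call a value of $\mathbf b$ light if its probability is below $k^{-\eta}n^{-N}$. By Lemma 9(a), light values have total probability at most $2k^{-\eta}=o(1)$ given $b_1=x$.

Each value of $(a_1,\mathbf b)$ has probability at most $k^{O(\eta)}n^{-N-1}$. So a full tuple whose $\mathbf b$ is not light has probability at most
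$$\frac{(k^{O(\eta)}n^{-N-1})^N}{(k^{-\eta}n^{-N})^{N-1}}=k^{O(\eta)}n^{-2N}.$$
Its probability given $b_1=x$ is at most $k^{O(\eta)}n^{1-2N}$.

By translation invariance, $f$ remains nonzero after setting $b_1=x$. Applying Lemma 9(e) one point at a time, it vanishes on $O(k^{-1/14}n^{2N-1})$ tuples. Finally, $k^{O(\eta)-1/14}\to0$. ∎

## 4. Cells at all places

Let $K$ contain all $z_x,w_x$ with $x\in P$. Define
$$\log s_v^\xi=\mathbb E\log|\xi_a-\xi_b|_v,\qquad d_v^\xi(x,y)=|\xi_x-\xi_y|_v/s_v^\xi .$$
The product formula gives $\sum_v\log s_v^\xi=0$, and $\sum_v\log d_v^\xi(x,y)=0$ for $x\ne y$. Put
$$\Delta(x,y)=\sum_\xi\sum_v\log^+d_v^\xi(x,y),\qquad h=1+\mathbb E\Delta(a,b).$$
For $(a,b)\in G$, also put
$$X_v(a,b)=\log\frac{d_v^z(a,b)}{d_v^w(a,b)},\qquad A(a,b)=\sum_v|X_v(a,b)|.$$
Note that $\mathbb EX_v=0$, and that $X_v-\log|\alpha(a,b)|_v$ depends only on $v$. We will show that $\mathbb EA=o(h)$, and then contradict Lemma 8.

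For each $\xi$, $v$ and $t\in\mathbb R$, partition $P$ into *cells*.

* If $v$ is nonarchimedean, the cells are the classes of the relation $d_v^\xi\le e^t$.
* If $v$ is archimedean, embed $K$ in $\mathbb C$ through $v$. Take a uniformly rotated and shifted grid of squares of diameter $s_v^\xi e^t$, and group the points $x$ by the square containing $\xi_x$.

Points sharing a cell have $d_v^\xi\le e^t$. For $\tau\le e^t$, the cell of $x$ contains every $y$ with $d_v^\xi(x,y)\le\tau$. This always holds in the nonarchimedean case, and holds with probability $1-O(\tau e^{-t})$ in the archimedean case. The probability that $x,y$ share a cell depends only on $d_v^\xi(x,y)e^{-t}$ and on whether $v$ is archimedean.

Write
$$\int f(C)=\sum_\xi\sum_v\int_{\mathbb R}\mathbb E_{\rm grid}\sum_{\text{cells }C}f(C)\,dt .$$
Let $\int^-$ and $\int^+$ be the parts with $t\le0$ and $t>0$. For $x\ne y$, the properties above give
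$$\int^+\mathbf 1[x\in C,\ y\notin C]=\Delta(x,y)+O(1). \tag{6}$$
Moreover, the integral over $t$ of $\Pr[x,y\text{ share a cell}]-\mathbf 1_{t>0}$ equals $-\log d_v^\xi(x,y)$, plus an absolute constant if $v$ is archimedean. The product formula therefore gives an absolute constant $c_0$ with
$$\int^-\mathbf 1[x,y\in C]-\int^+\mathbf 1[x\in C,\ y\notin C]=c_0\qquad(x\ne y). \tag{7}$$

By (6) and Lemma 9(c),
$$\int^+\rho(C)(1-\rho(C))\ll h. \tag{8}$$
By (6) again, some $x_0\in P$ satisfies $\mathbb E\Delta(a,x_0)\ll h$. Translate so that $x_0=0$, and put $H(x)=1+\Delta(x,0)$. Then
$$\mathbb EH(a)\ll h,\qquad \Delta(x,y)\le H(x)+H(y).$$

By (6) and (7), $\int^-\mathbf 1[x,y\in C]\ll H(x)+H(y)$ for $x\ne y$. For a law $\mu$ on $P$, write $\mu^*(C)=\sum_{x\ne y\in C}\mu(x)\mu(y)$. Averaging and using Lemma 9(a), we obtain
$$\int^-\rho^*(C)\ll h,\qquad \int^-u(C)^2\mathbf 1_{|C|\ge2}\ll h,\qquad \int^-\omega(C^2)\ll h/\zeta. \tag{9}$$

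## 5. Thin cells are negligible

Call $C$ *thin for $\ell$* if $\pi_\ell(C^2)\le\eta$. Put
$$\operatorname{th}(C)=\Pr[a,b\in C\text{ and }C\text{ is thin for }\ell]\le\eta.$$

**Proposition 11.** $\int\operatorname{th}(C)=o(h)$.

*Proof.* Fix a large even integer $q$, and put $N=q^2/2$ and $\sigma=q^{-4}$. Implied constants in this proof are independent of $q$, although the $o(\cdot)$ terms may depend on it.

Let $\bar d_v=\max(d_v^z,d_v^w)$. Let $\tau_v(a)$ be the largest $\tau\le1$ with $\Pr[\bar d_v(a,b)<\tau\mid a]\le\sigma$. Define
$$J_v(a,b)=\log^+\frac{\tau_v(a)}{\bar d_v(a,b)},\qquad J=\sum_vJ_v.$$
The product formula gives $J\le\Delta$.

**Step 1: pairs close in both coordinates.** We prove
$$\mathbb E\big[J(a,b)\mathbf 1_{H(a)\le H(b)}\big]\le O(h/q)+o(h). \tag{10}$$

Sample the $2N=q^2$ points of Lemma 10. Let $f$ be the determinant whose row for the point $x$ is $(z_x^iw_x^j)_{0\le i,j<q}$. It is a nonzero polynomial because these monomials are linearly independent. Translations act unipotently on their span, so $f$ is admissible. Let $\Omega$ be the event $f\ne0$.

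Put $\|x\|_v=\max(1,\bar d_v(x,0))$ and $L_{v,i}=\max_j\log^+(1/\bar d_v(a_i,b_j))$. Fix $v$. Whenever $L_{v,i}>0$, subtract the row of a nearest $b_j$ from the row of $a_i$.

Measure the entries in the column $z^iw^j$ in units of $(s_v^z)^i(s_v^w)^j$. The entries of an unchanged row $x$ are then at most $\|x\|_v^{2q}$. Those of a changed row $a_i$ are at most $e^{-L_{v,i}}\|a_i\|_v^{2q}$, times $e^{O(q)}$ if $v$ is archimedean. Hence on $\Omega$,
$$\log|f|_v\le N(q-1)\log(s_v^zs_v^w)+2q\sum_x\log\|x\|_v-\sum_iL_{v,i}+O(qN)\mathbf 1_{v\mid\infty},$$
where $x$ runs over the $2N$ sampled points.

Summing over $v$ gives $\sum_i\sum_vL_{v,i}\ll q\sum_xH(x)$ on $\Omega$. By symmetry among the $a_i$,
$$\mathbb E\Big[\mathbf 1_\Omega\sum_vL_{v,1}\Big]\ll qh.$$

Let $\mathcal A_{v,j}$ be the event that $\bar d_v(a_1,b_{j'})\ge\tau_v(a_1)$ for all $j'\ne j$. At most one term of $\sum_jJ_v(a_1,b_j)\mathbf 1_{\mathcal A_{v,j}}$ is nonzero, so this sum is at most $L_{v,1}$. Given $(a_1,b_1)$, the event $\mathcal A_{v,1}$ fails with probability at most $N\sigma$. By symmetry among the $b_j$,
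$$\mathbb E[\mathbf 1_\Omega J(a_1,b_1)]\ll qh/N+N\sigma h\ll h/q.$$
When $H(a_1)\le H(b_1)$ we have $J(a_1,b_1)\le2H(b_1)$. Lemma 10 gives $\mathbb E[H(b_1)\mathbf 1_{\Omega^c}]=o(h)$. This proves (10).

**Step 2: changing coordinate.** For $(a,b)\in G$ with bisector $\ell$, put
$$Y_v(a,b)=\int_{\mathbb R}\Pr_{\rm grid}[a,b\text{ share a }(\xi,v,t)\text{-cell that is thin for }\ell]\,dt.$$
This quantity does not depend on $\xi$. Indeed, by (2), the reflection $R$ in $\ell$ carries the $(w,v,t-X_v)$-partition of $P_\ell$ to a partition with the law of its $(z,v,t)$-partition. Since $R$ reverses every pair with bisector $\ell$, a subset of $P_\ell$ and its image contain exactly the same such pairs.

As $Y_v$ is symmetric in $a,b$,
$$\int\operatorname{th}(C)=2\,\mathbb E\sum_vY_v\le4\,\mathbb E\Big[\mathbf 1_{H(a)\le H(b)}\sum_vY_v\Big].$$
Compute $Y_v(a,b)$ in a coordinate for which $d_v^\xi(a,b)=\bar d_v(a,b)$. The range $e^t\le\tau_v(a)$ then contributes at most $J_v(a,b)$, which is controlled by (10).

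We bound the remaining range by summing over both coordinates and dropping the condition on $H$. Write $\pi(C\mid a)=\Pr[b\in C\mid a]$. There are three cases.

*Case 1: $\tau_v(a)<e^t\le1$ and $\pi(C\mid a)<\sigma$.* The definition of $\tau_v$ gives $\Pr[\bar d_v(a,b)\le\tau_v(a)\mid a]>\sigma$. So the cell of $a$ misses part of this ball. This requires $v$ to be archimedean, and has grid probability $O(\tau_v(a)e^{-t})$. Given $a$ and such a grid, $b\in C$ has probability below $\sigma$. The total contribution is $O(\sigma)$.

*Case 2: $t\le0$ and $\pi(C\mid a)\ge\sigma$.* Only cells with $|C|\ge2$ contribute. If $u(C)\ge\sigma^3$, the contribution of $C$ is at most $\eta=o(u(C)^2)$.

Otherwise it is at most $\rho(U)$, where $U=\{x\in C:\pi(C\mid x)\ge\sigma\}$. By Lemma 9(a),(d),
$$\sigma\rho(U)\le\pi(U\times C)\ll\rho(U)^{1-\delta}u(C).$$
Thus $\rho(U)^\delta\ll\sigma^{1/2}u(C)^{1/2}$. As $q$ is large, $\rho(U)\le u(C)^{1/(2\delta)}=o(u(C)^2)$. By (9), the total in this case is $o(h)$.

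*Case 3: $t>0$.* If $\rho(C)\le\sqrt\eta$, Lemma 9(c) gives $\operatorname{th}(C)\le\pi(C^2)\le o(1)\rho(C)(1-\rho(C))$. Otherwise Markov's inequality gives
$$\operatorname{th}(C)\le\eta\,\frac{1-\pi(C^2)}{1-\eta}\le4\eta(1-\rho(C))\le4\sqrt\eta\,\rho(C)(1-\rho(C)).$$
By (8), the total in this case is $o(h)$.

We have shown $\int\operatorname{th}(C)\le O(h/q)+o(h)$ for every large even $q$. ∎

## 6. The directions have small height

**Proposition 12.** $\mathbb EA(a,b)=o(h)$.

*Proof.* Average (7) over the off-diagonal parts of the three laws $\pi$, $\rho\otimes\rho$ and $\mathbb E(\nu_\ell\otimes\nu_\ell)$. Each law has marginals $\rho$ and diagonal mass $o(1)$. Subtracting the resulting identities gives
$$\int^-\rho^*(C)=\int^-\pi(C^2)+\int^+\big(\pi(C^2)-\rho(C)^2\big)+o(1), \tag{11}$$
$$\int^-\big(\mathbb E\nu_\ell^*(C)-\rho^*(C)\big)+\int^+\operatorname{Var}\nu_\ell(C)=o(1). \tag{12}$$

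**Step 1: tiny cells.** Call a cell with $t\le0$ *tiny* if $\rho(C)<k^{-1/2}$, and *large* otherwise. Let $T$ and $B$ be the integrals of $\rho^*$ over tiny and large cells respectively. Both are $O(h)$.

Lemma 9(b) with $\lambda=\eta^2$ gives
$$\pi(C^2)\le\operatorname{th}(C)+(1+o(1))\,u(C)^\varepsilon\,\big(u(C)^2\big)^{1-\zeta}\omega(C^2)^\zeta .$$
We integrate the last term using Hölder's inequality and (9), noting that $(O(1)/\zeta)^\zeta\le1+o(1)$.

On tiny cells, $u(C)^\varepsilon=o(1)$ by (3), so the result is $o(h)$.

On large cells, $u(C)^2\le(1+o(1))\rho^*(C)$, because the atoms of $\rho$ are at most $k^{\eta-1}$. The result there is at most
$$(1+o(1))B^{1-\zeta}h^\zeta\le B+o(h).$$

Proposition 11 now yields $\int^-\pi(C^2)\le B+o(h)$. The $\int^+$ term in (11) is at most $o(h)$, by Lemma 9(c) and (8). Hence $B+T\le B+o(h)$, that is, $T=o(h)$.

**Step 2: equidistribution.** The atoms of $\nu_\ell$ are smaller than $1/k$. So on large cells,
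$$\mathbb E\nu_\ell^*(C)-\rho^*(C)\ge\operatorname{Var}\nu_\ell(C)-k^{-1/2}\rho(C)^2.$$
Therefore (12) gives
$$\int_{\text{not tiny}}\operatorname{Var}\nu_\ell(C)+\int_{\rm tiny}\mathbb E\nu_\ell^*(C)=o(h), \tag{13}$$
where the first integral includes all cells with $t>0$.

For each $\xi,v$, define
$$g(t)=\mathbb E_{\rm grid}\sum_C\rho(C)^2,\qquad g_\ell(t)=\mathbb E_{\rm grid}\sum_C\nu_\ell(C)^2.$$
By Cauchy–Schwarz,
$$\tfrac14|g-g_\ell|^2\le\mathbb E_{\rm grid}\Big[\sum_{\text{not tiny}}(\nu_\ell(C)-\rho(C))^2+\sum_{\rm tiny}\nu_\ell^*(C)\Big]+k^{-1}+k^{-1/2}.$$
Fix $0<\gamma\le1/12$. By (13), the set of $(\xi,v,t)$ with $|g-g_\ell|>\gamma$ has expected measure $o(h)$. By (8) and (9), the set with $1/4\le g\le3/4$ has measure $O(h)$.

**Step 3: comparing scales.** Put $\phi(s)=\min(1,(3s-1)_+)$ and
$$\theta(g)=\int_{\mathbb R}\big(\mathbf 1_{t>0}-\phi(g(t))\big)\,dt.$$
For both $g$ and $g_\ell$, the integrand has compact support.

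Where $|g-g_\ell|\le\gamma$, the difference $|\phi(g)-\phi(g_\ell)|$ is at most $3\gamma$, and it vanishes unless $1/4\le g\le3/4$. Elsewhere it is at most $1$. Thus
$$\mathbb E\sum_\xi\sum_v|\theta(g)-\theta(g_\ell)|\le O(\gamma h)+o(h).$$
Since $\gamma$ is arbitrary, the left side is $o(h)$.

The law $\nu_\ell$ is invariant under reflection in $\ell$. By (2), $g_\ell^z(t)=g_\ell^w(t-X_v)$, and therefore $X_v=\theta(g_\ell^z)-\theta(g_\ell^w)$.

Let $c_v=\theta(g^z)-\theta(g^w)$, which is not random. We have shown $\mathbb E\sum_v|X_v-c_v|=o(h)$. Since $\mathbb EX_v=0$, we have $\mathbb E|X_v|\le2\,\mathbb E|X_v-c_v|$, and the proposition follows. ∎

## 7. The contradiction

**Lemma 13.** *If $x\sim\rho$, and $\mathcal A$ is an event of probability $o(1)$ on the same probability space, then $\mathbb E[H(x)\mathbf 1_{\mathcal A}]=o(h)$.*

*Proof.* Let $y,y'$ be neighbours of a vertex $x$ that are not collinear with it. Put $\alpha=\alpha(x,y)$ and $\alpha'=\alpha(x,y')$. Then $\alpha\ne\alpha'$ and
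$$w_x=\frac{z_{y'}-z_y+\alpha w_y-\alpha'w_{y'}}{\alpha-\alpha'},\qquad z_x=z_y+\alpha(w_x-w_y).$$
At each place, measure $z$, $w$ and the directions in units of $s_v^z$, $s_v^w$ and $s_v^z/s_v^w$ respectively. In these units the product formula gives
$$\sum_v\log^+|\alpha-\alpha'|_v^{-1}=\sum_v\log^+|\alpha-\alpha'|_v\le A(x,y)+A(x,y')+1.$$
The triangle inequality now gives an absolute $C_1\ge1$ with
$$H(x)\le C_1\max\{H(y),H(y'),A(x,y),A(x,y')\}.$$

Consequently, if $H(x)>C_1t$, the neighbours $y$ with $H(y)\le t$ and $A(x,y)\le t$ are collinear. By Lemma 9(a),(e), they are fewer than half of the neighbours of $x$. Hence
$$\rho(H>C_1t)\le2\pi(\{H>t\}^2)+2\Pr[A(a,b)>t].$$

Fix $L\ge1$. For $t\ge Lh$, Markov's inequality and Lemma 9(c) give $\pi(\{H>t\}^2)\le(O(1/L)+o(1))\rho(H>t)$. Integrating over $t\ge Lh$ and using Proposition 12, we get
$$\mathbb E(H-C_1Lh)_+\le O(h/L)+o(h).$$
Thus $\mathbb E[H\mathbf 1_{\mathcal A}]\le O(h/L)+o(h)$ for every $L$. ∎

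Now sample the pattern of Lemma 10 with $N=4$. Let $f_0$ and $\mathcal S$ be as in Lemma 8.

When $f_0\ne0$, that lemma gives $1+\mathcal S\ll\sum_{i,j}A(a_i,b_j)$. The event $f_0=0$ has probability $o(1)$, and always $1+\mathcal S\ll H(a_1)+H(b_1)+H(b_2)$. Proposition 12 and Lemma 13 therefore give
$$1+\mathbb E\mathcal S=o(h). \tag{14}$$

For the opposite bound, fix $\xi$ and $v$. The function $\varphi(a,b)=\log d_v^\xi(a,b)$ is symmetric and has mean zero. Put
$$\bar\varphi(a)=\mathbb E[\varphi(a,b)\mid a],\qquad \beta_v^\xi=\mathbb E|\varphi(a_1,b_1)-\varphi(a_1,b_2)|.$$
By Jensen's inequality, $\mathbb E|\varphi(a,b)-\bar\varphi(a)|\le\beta_v^\xi$. By symmetry, $\mathbb E|\bar\varphi(a)-\bar\varphi(b)|\le2\beta_v^\xi$.

Applying Lemma 9(c) to the level sets of $\bar\varphi$ and integrating gives
$$\mathbb E|\bar\varphi(a)|\le\mathbb E_{\rho\otimes\rho}|\bar\varphi(x)-\bar\varphi(y)|\le2\,\mathbb E|\bar\varphi(a)-\bar\varphi(b)|\le4\beta_v^\xi.$$
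So $\mathbb E|\varphi|\le5\beta_v^\xi$. The product formula gives $\sum_\xi\sum_v\beta_v^\xi=2\,\mathbb E\mathcal S$. Hence $h\le1+10\,\mathbb E\mathcal S$, contradicting (14).

This proves the Claim and Theorem 1. ∎

## 8. Proofs of the remaining results

We return to the notation of Section 1. Let $T_k$ denote the sum in Theorem 1.

**Proof of Corollary 2.** Dyadic decomposition gives $\mathcal E_p\ll\sum_{k=2^j\le n}k^{p-1}T_k$. If $p-1\le\eta$, each term is
$$\ll_\varepsilon n^{2+\varepsilon}(1+kM/n)^{p-1}\ll n^{2+\varepsilon}M^{p-1}.$$
If $M\le n^{1-\gamma}$ and $p-1\le\gamma\eta$, then $k^{p-1}(k^{-1}+n^{-\gamma})^\eta\ll1$ for all $k\le n$. In both cases the number of terms is absorbed into $n^\varepsilon$.

For the last assertion, delete the $T_{n^\gamma}\ll_\gamma n^{2-\gamma\eta/2}$ pairs whose bisector has multiplicity at least $n^\gamma$. ∎

**Proof of Corollary 3.** We may assume that $n$ is large and that some line or circle $\Gamma$ contains exactly $M$ points.

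If $M\le n^{1-\varepsilon}$, then $T_{n^\varepsilon}=o(n^2)$. The remaining pairs determine $\gg n^{2-\varepsilon}$ bisectors.

Otherwise we use an argument of Lund [Lu]. Each point of $P\setminus\Gamma$ determines $M$ distinct bisectors with the points of $P\cap\Gamma$. Two such points share at most two of these bisectors, since at most two reflections carry $\Gamma$ to a curve through both points. Taking $j=\min(n-M,\lceil M/2\rceil)$ points off $\Gamma$ gives at least
$$jM-j(j-1)\ge jM/2\gg n^{1-2\varepsilon}(n-M)$$
bisectors. Rename $\varepsilon$. ∎

**Proof of Corollary 4.** We use Szemerédi's count of isosceles triangles, as in [LSZ]. Cauchy–Schwarz at each apex gives
$$\sum_\ell m_P(\ell)\,|\ell\cap P|\ge cn^2\sqrt{\log n}$$
for some $c>0$ and all large $n$. Lines with fewer than $\frac c2\sqrt{\log n}$ points contribute at most half of this lower bound. The other lines therefore have total multiplicity $\gg n^{2-\kappa}$.

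For $k=n^{3\kappa/\eta}\le n/M$, Theorem 1 with $\varepsilon=\kappa$ gives $T_k\ll_\kappa n^{2-2\kappa}$. So there are $\gg n^{2-\kappa}/k\ge n^{2-4\kappa/\eta}$ such lines. ∎

**Proof of Theorem 5.** We split by distance as in [LSZ], and use a point–plane formulation as in [MRS]. Apart from $n(n-1)$ trivial quadruples, each quadruple counted by $\mathcal E_2$ consists of ordered segments $(a,c)$ and $(b,d)$, of a common length $t>0$, exchanged by a reflection. Fix $t$ and put $N=N_t$.

Identify $\mathbb R^2$ with $\mathbb C$. Write $c-a=t\sigma^2$ and $d-b=t\tau^2$ with $|\sigma|=|\tau|=1$. Represent the two segments by
$$X=(\sigma,a\bar\sigma),\qquad Y=(\tau,b\bar\tau),$$
regarded as points of the real projective space of $\mathbb C^2=\mathbb R^4$. This representation is injective.

The axis of the reflection has direction $\sigma\tau$ and is perpendicular to $b-a$. Hence
$$\operatorname{Re}(Y_2\bar X_1-X_2\bar Y_1)=0.$$
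The left side is a nondegenerate real bilinear form. So it suffices to count incidences between $N$ points and $N$ planes, which we place in an affine chart.

The segments $Y$ whose planes contain two given points lie on a projective line. Along that line, $b=Y_2/\bar Y_1$ and $d=(Y_2+tY_1)/\bar Y_1$ are fractional linear functions of a real parameter. If there are at least two such segments, one of these functions is nonconstant. It is then injective, with image in a line or circle. So two points lie on at most $M$ of the planes.

For $N>2$, apply (T1) with $s=\max(2,\lceil N^{2/5}M^{-3/5}\rceil)$. Incidences in which the plane contains just one point of the class number $O(N(N/s)^{2/3})$. The others number $O(MNs)$, by counting pairs within classes. The total is $O(M^{2/5}N^{7/5}+MN)$, and this also holds for $N\le2$.

Finally, $\sum_tN_t\le n^2$, and Hölder's inequality with (T5) gives
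$$\sum_tN_t^{7/5}\le\Big(\sum_tN_t\Big)^{3/5}\Big(\sum_tN_t^2\Big)^{2/5}\ll n^{12/5}\log^{2/5}n.\qquad∎$$

## References

[BP] E. Bombieri and J. Pila, *The number of integral points on arcs and ovals*, Duke Math. J. 59 (1989).

[GK] L. Guth and N. H. Katz, *On the Erdős distinct distances problem in the plane*, Ann. of Math. 181 (2015).

[La] G. Laman, *On graphs and rigidity of plane skeletal structures*, J. Engrg. Math. 4 (1970).

[LP] B. Lund and G. Petridis, *Bisectors and pinned distances*, arXiv:1810.00765.

[LSZ] B. Lund, A. Sheffer and F. de Zeeuw, *Bisector energy and few distinct distances*, arXiv:1411.6868.

[Lu] B. Lund, *A refined energy bound for distinct perpendicular bisectors*, arXiv:1604.02059.

[Ma] J. Matoušek, *Efficient partition trees*, Discrete Comput. Geom. 8 (1992).

[MRS] B. Murphy, M. Rudnev and S. Stevens, *Bisector energy and pinned distances in positive characteristic*, arXiv:1908.04618.

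[OA] OpenAI, *The weak pinned planar distance theorem*, preprint, September 2026, github.com/openai/math.

[PZ] J. Pach and F. de Zeeuw, *Distinct distances on algebraic curves in the plane*, Combin. Probab. Comput. 26 (2017).

[Zh] S. Zhang, *Positive line bundles on arithmetic varieties*, J. Amer. Math. Soc. 8 (1995). See also E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Theorem 4.2.2.
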